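\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\tr{{}^{\kappa>}2}
\newcommand\Qk{\mathbb Q_\kappa}
\newcommand\rest{{\upharpoonright}}
\newcommand\cat{{}^\frown}
\newcommand\seq[1]{\langle #1\rangle}
\newcommand\nd{\operatorname{nd}}
\newcommand\otp{\operatorname{otp}}
\newcommand\dom{\operatorname{dom}}
\newcommand\ran{\operatorname{ran}}
\newcommand\cf{\operatorname{cf}}
\newcommand\Add{\operatorname{Add}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A partition theorem for a large dense linear order in all dimensions at once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\v zamonja, Larson and Mitchell proved that, for a fixed $m$ and a suitable large cardinal $\kappa$, every coloring of the $m$-element subsets of the $\kappa$-dense linear order $\Qk$ with fewer than $\kappa$ colors takes at most $t_m^+$ values on some copy of $\Qk$. We show that consistently one copy does this for all $m$ simultaneously, and that this statement is equiconsistent with a Ramsey cardinal. The underlying theorem on trees answers one of their questions. The simultaneous relation contradicts GCH, even if the numbers $t_m^+$ are replaced by arbitrary finite bounds. We also prove in ZFC that $t_m^+$ cannot be lowered for any uncountable $\kappa=\kappa^{<\kappa}$.
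\end{abstract}

\section{Introduction}

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. For nodes $s,t$ of the tree $\tr$ we write $\lg(s)$ for the length of $s$ and $s\wedge t$ for their longest common initial segment. Put $s<_Qt$ if $(s\wedge t)\cat\seq0\subseteq s$ or $(s\wedge t)\cat\seq1\subseteq t$. This is a linear order in which the extensions of any node form a convex set. A linear order is \emph{$\kappa$-dense} if, whenever $A<B$ are possibly empty subsets of size less than $\kappa$, some point lies strictly between them. Up to isomorphism, $\Qk=(\tr,<_Q)$ is the only such order of size $\kappa$. By a \emph{copy} of $\Qk$ we mean a $\kappa$-dense subset of it.

Devlin \cite{De} showed that a finite coloring of $[\mathbb Q]^m$ takes at most $t_m$ values on some copy of the rationals, where $t_m$ is the $m$th tangent number. D\v zamonja, Larson and Mitchell \cite{DLM} found the uncountable analogue. They defined numbers $t_m^+$, beginning $1,2,20,776$, and proved
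\[
\Qk\to(\Qk)^m_{<\kappa,\,t_m^+}\qquad\text{and}\qquad
\Qk\nrightarrow(\Qk)^m_{<\omega,\,t_m^+-1}.
\]
For both relations they assumed that $\kappa$ is measurable after adding $\lambda$ Cohen subsets of $\kappa$, where $\lambda\to(\kappa)^{2m}_{2^\kappa}$. Their main tool was Shelah's uncountable form \cite{Sh288} of the Halpern--L\"auchli theorem. They also observed, using work of Hajnal and Komj\'ath \cite{HK}, that a small forcing destroys the positive relation.

Shelah's method has since been developed by Dobrinen and Hathaway \cite{DH}, Zhang \cite{Zh}, Dobrinen and Shelah \cite{DS}, and Shelah \cite{Sh1176}. The results either bound the number of nodes being colored, or give end-homogeneity, in which the color is independent of the last few levels. Question 8.3 of \cite{DLM} asks whether, consistently, every coloring of \emph{all} finite subsets of $\tr$ with fewer than $\kappa$ colors takes finitely many values in each dimension on a single strongly embedded subtree. We answer this question, with the optimal number of values and from the optimal hypothesis.

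Write
\[
\Qk\to(\Qk)^{<\omega}_{\sigma,\,\seq{r_m}}
\]
if for each $c:[\Qk]^{<\omega}\to\sigma$ there is a copy $Y$ such that, for every $m\ge1$, $c$ takes at most $r_m$ values on $[Y]^m$. With ${<}\omega$ in place of $\seq{r_m}$ we ask only for finitely many values on each $[Y]^m$. With ${<}\kappa$ in place of $\sigma$ we mean every $\sigma<\kappa$. Our main result is the following.

\begin{theorem}\label{main}
The relation
\begin{equation}\tag{$*$}
\Qk\to(\Qk)^{<\omega}_{<\kappa,\,\seq{t_m^+}}
\end{equation}
holds in each of the following situations.
\begin{enumerate}
\item[(a)] The cardinal $\kappa$ is measurable after adding $\lambda$ Cohen subsets of $\kappa$, where $\lambda\to(\kappa)^{<\omega}_{2^\kappa}$.
\item[(b)] The universe is an extension of a model in which $\kappa$ is Ramsey by the forcing $P_\kappa$ of Section \ref{sec.ramsey}. This forcing has size $\kappa$ and keeps $\kappa$ inaccessible.
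\end{enumerate}
Conversely, $(*)$ implies that $\kappa$ is Ramsey. So the existence of a cardinal satisfying $(*)$ is equiconsistent with the existence of a Ramsey cardinal.
\end{theorem}

The negative half of the theorem of \cite{DLM} needs no large cardinal at all.

\begin{theorem}\label{lower}
For every uncountable $\kappa=\kappa^{<\kappa}$ and every $m\ge2$,
\[
\Qk\nrightarrow(\Qk)^m_{<\omega,\,t_m^+-1}.
\]
\end{theorem}

The hypothesis on $\lambda$ in (a) is stronger than the one in \cite{DLM}. The next theorem shows that some strengthening is unavoidable; see Section \ref{sec.remarks}.

\begin{theorem}\label{gch}
Suppose $\Qk\to(\Qk)^{<\omega}_{\omega,\,<\omega}$. Then $\kappa$ is a limit cardinal, and for unboundedly many cardinals $\gamma<\kappa$ there is a weakly inaccessible $\mu$ with $\gamma<\mu\le2^\gamma$. In particular, under GCH this relation fails for every $\kappa$.
\end{theorem}

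For the reals, partition properties in higher dimensions are known to impose lower bounds on the continuum, by Raghavan and Todorcevic \cite{RT} and Lambie-Hanson and Zucker \cite{LZ}. Theorem \ref{gch} is in that spirit. Its proof uses Todorcevic's walks \cite{To}.

In \cite{DLM}, homogeneity for $m$-element sets comes from applying end-homogeneity $2m-1$ times, each time in a smaller subtree. This cannot be repeated infinitely often, since the subtrees may have trivial intersection. We instead attach the side conditions of Shelah's construction to the finite sets of nodes, as labels. The colorings that the repeated applications would produce then become functions of finite labelled sets. They can all be defined before any subtree is chosen, and one subtree handles them all.

Section \ref{sec.uni} states the theorem on trees. Sections \ref{sec.upper} and \ref{sec.lower} give the upper and lower bounds for $\Qk$. The theorem on trees is reduced to a combinatorial property in Section \ref{sec.forecast}, and this property is verified in situations (a) and (b) in Sections \ref{sec.cohen} and \ref{sec.ramsey}. Section \ref{sec.nec} contains the converse in Theorem \ref{main} and the proof of Theorem \ref{gch}. We end with some remarks and a question.

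\section{Uniformization in all dimensions}\label{sec.uni}

A \emph{level order} is a well-order $\prec$ of $\tr$ in which shorter nodes come first. A map $e:\tr\to\tr$ is a \emph{strong embedding} if it maps each level into a single level and $s\cat\seq\epsilon\subseteq t$ implies $e(s)\cat\seq\epsilon\subseteq e(t)$. Such a map preserves meets, the order of lengths, and $<_Q$.

\begin{definition}
For $a\subseteq\tr$ let $a^\wedge=\{s\wedge t:s,t\in a\}$. Let $\hat a$ be the set of initial segments of members of $a$ that have the same length as some member of $a^\wedge$. Finite nonempty sets $a,b$ have the same \emph{$\prec$-type} if some bijection $\hat a\to\hat b$ maps $a$ onto $b$ and is an isomorphism for $\prec$, for equality of length, and for the two relations $s\cat\seq\epsilon\subseteq t$ ($\epsilon<2$).
\end{definition}

For antichains this is the $\prec$-similarity of \cite{DLM}. There are finitely many types of each size.

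\begin{theorem}\label{tree}
Assume (a) or (b) of Theorem \ref{main}. Let $\sigma<\kappa$, let $c:[\tr]^{<\omega}\to\sigma$, and let $\prec$ be a level order. There is a strong embedding $e$ such that, for all finite nonempty $a$, the color $c(e[a])$ depends only on the $\prec$-type of $a$.
\end{theorem}

This answers Question 8.3 of \cite{DLM}. The proof occupies Sections \ref{sec.forecast}--\ref{sec.ramsey}. Under the same hypotheses we get the strengthening asked for in Question 8.2 of that paper.

\begin{cor}
In Theorem \ref{tree} we may also require that $e$ preserves $\prec$.
\end{cor}

\begin{proof}
Add to the color of each pair whether $\prec$ and $<_Q$ agree on it. Pairs of nodes of equal length have two types, according as these orders agree or not. If $e$ reverses $\prec$ on one pair of a type, it does so on all of them. Since ${}^\omega2$ has no uncountable monotone sequence, $\omega_1\to(\omega_1,\omega)^2$ gives for each of the two types an infinite subset of ${}^\omega2$ all of whose pairs have that type. A reversal would therefore produce an infinite $\prec$-descending sequence.
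\end{proof}

\section{Upper bound for dense linear orders}\label{sec.upper}

We recall the definition of $t_m^+$ from \cite{DLM}.

\begin{definition}
An antichain $D\subseteq\tr$ is \emph{diagonal} if distinct members of $D^\wedge$ have distinct lengths. It is \emph{sparse} if, for $t\in D$ and shorter $s\in D^\wedge$, we have $t(\lg(s))=0$ unless $s\subseteq t$. A level order is \emph{$D$-vip} if each $d\in D^\wedge$ comes first on its level, and any other nodes $u,v$ of that level satisfy $u\prec v$ whenever $u\wedge d\subsetneq v\wedge d$.

A \emph{sparse vip $m$-type} is the type of an $m$-element sparse diagonal set $a$ under an $a$-vip order. The number of these types is $t_m^+$.
\end{definition}

The next lemma is a form of the diagonalization in \cite{DLM}. We include a proof which does not need inaccessibility.

\begin{lemma}\label{diag}
There are a $\kappa$-dense sparse diagonal set $D$ and a $D$-vip level order.
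\end{lemma}

\begin{proof}
List $\Qk$ without repetition as $\seq{q_\nu:\nu<\kappa}$. Call $\mu\le\nu$ \emph{close to} $\nu$ if no $q_\rho$ with $\rho<\mu$ lies between $q_\mu$ and $q_\nu$. Define $d_\nu$ of length $3\nu+2$ as follows. If $\mu$ is close to $\nu$, its digits at $3\mu,3\mu+1$ are $00$, $10$ or $11$, according as $q_\nu$ is below, equal to or above $q_\mu$. All its other digits are $0$. Note that if $\mu$ is close to $\nu$, then $d_\mu$ and $d_\nu$ agree below $3\mu$.

Given $q_\mu<_Qq_\nu$, let $\rho$ be least with $q_\rho\in[q_\mu,q_\nu]$. Then $\rho$ is close to both $\mu$ and $\nu$. So $d_\mu,d_\nu$ are incomparable, $d_\mu<_Qd_\nu$, and their meet is $d_\rho\rest3\rho$ or $d_\rho\rest(3\rho+1)$. Hence $D=\{d_\nu:\nu<\kappa\}$ is $\kappa$-dense and diagonal. If $d_\nu(\beta)=1$, then $\beta\in\{3\mu,3\mu+1\}$ for some $\mu$ close to $\nu$, and $d_\mu\rest\beta\subseteq d_\nu$. So $D$ is sparse.

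On the level of $d\in D^\wedge$, put $d$ first and order the other nodes by the length of their meet with $d$. Break ties, and order the remaining levels, by any well-order.
\end{proof}

Fix such $D$ and $\prec$. Every $m$-element subset of $D$ has a sparse vip $m$-type.

\begin{proof}[Proof of $(*)$ from Theorem \ref{tree}]
Given $c$, take $e$ as in Theorem \ref{tree} for this order $\prec$. Then $e[D]$ is a copy of $\Qk$, and for each $m$ its $m$-element subsets receive at most $t_m^+$ colors.
\end{proof}

\section{Lower bound for dense linear orders}\label{sec.lower}

Let $Y$ be a copy of $\Qk$. Let $Y_s$ be the set of members of $Y$ extending $s$, and let $T=\{s:|Y_s|\ge2\}$. Call $s$ \emph{splitting} if $s\cat\seq0,s\cat\seq1\in T$. An extension $s'\in T$ of $s$ is \emph{inside} $s$ if $Y_{s'}$ lies strictly between two members of $Y_s$.

\begin{lemma}\label{inside}
\begin{enumerate}
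\item If $s\in T$, then every sufficiently high level has two nodes inside $s$. In particular, $s$ has a splitting extension, and has extensions in $T$ on all higher levels.
\item If $\delta<\kappa$ is a limit ordinal and $\seq{s_\nu:\nu<\delta}$ is increasing, with each $s_{\nu+1}$ inside $s_\nu$, then $\bigcup_\nu s_\nu\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By an interval we mean a closed interval of $Y$ with distinct endpoints. Consider a sequence of fewer than $\kappa$ intervals, each in the interior of the earlier ones. By $\kappa$-density its intersection contains an interval. As the sets $Y_s$ are convex, this gives (2).

It also shows that for each $\beta<\kappa$, every interval has a subinterval contained in some $Y_t$ with $\lg(t)=\beta$. Indeed, shrink the interval recursively, at a successor step choosing two interior points which extend the same immediate successor of the current node. For (1), take $y<_Qy'<_Qy''$ in $Y_s$ and $\beta$ above their lengths, and apply this to $[y,y']$ and $[y',y'']$. The two resulting sets $Y_t$ are convex and omit $y,y',y''$.
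\end{proof}

Theorem \ref{lower} follows from the next result, by coloring each $m$-element subset of $D\cong\Qk$ with its type.

\begin{theorem}\label{persist}
Every copy $Y\subseteq D$ has subsets of all sparse vip types.
\end{theorem}

\begin{proof}
We use a Baire category argument over a countable elementary submodel $N$ of a large $H(\chi)$, with $Y,{\prec}\in N$. Let $T_0=T\cap N$, and let $T^*$ consist of the nodes of $T$ of length at least $\sup(N\cap\kappa)$.

Call $X\subseteq T^*$ \emph{nowhere dense} if every node of $T_0$ has an extension in $T_0$ with no member of $X$ above it. A countable union of such sets is \emph{small}. Call $X$ \emph{large above} $s\in T_0$ if, for every extension $s'\in T_0$ of $s$, the part of $X$ above $s'$ is not small.

The set $T^*$ is large above the root. Indeed, we can avoid countably many nowhere dense sets along a sequence of nodes of $T_0$, each inside the last, and then apply Lemma \ref{inside}. Also, a non-small set $X$ of extensions of $s\in T_0$ is large above some extension of $s$. Otherwise the nodes of $T_0$ above which $X$ is small would be dense, and removing these countably many small parts would leave a nowhere dense set.

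For each $z\in T^*$ fix $d^0_z\in Y$ and a splitting node $d^1_z$, both extending $z$. For $s\in T_0$ and $i<2$ let
\[
\rho^i_z(s)=\sup\{\operatorname{rank}_\prec(t)+1:\ s\subseteq t\in T,\ \lg(t)=\lg(d^i_z)\}.
\]
These ordinals do not increase when $s$ is extended. Call $s$ \emph{stable for} $z$ if both functions are constant on the extensions of $s$ in $T_0$. Every node of $T_0$ has an extension in $T_0$ which is stable for $z$. The constant values are limit ordinals, since incomparable nodes have no common extension. Consequently:
\begin{itemize}
\item[$(\dagger)$] Finitely many nodes of $T_0$ above a node stable for $z$ can be extended in $T$ to the level of $d^i_z$ so as to appear in any prescribed $\prec$-order.
\end{itemize}

Let $a$, with its own vip order, represent a sparse vip type. Each level of the finite tree $\hat a$ contains exactly one member of $a^\wedge$, its \emph{critical} node. We define an embedding $\phi$ of $\hat a$ one level at a time. On reaching a level we have, for each $t$ on it, a node $s_t\in T_0$, which $\phi(t)$ is to extend, and a set $X_t$ large above $s_t$. We maintain:
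\begin{itemize}
\item[$(\ddagger)$] If $b\in a^\wedge\setminus a$ is on an earlier level and $b\not\subseteq t$, then $\phi(b)$ is stable for every $z\in X_t$.
\end{itemize}
At the root, $s_t=\emptyset$ and $X_t=T^*$. Let $t^*$ be the critical node of the current level.

If $t^*\notin a$, first treat each other node $t$ of the level in turn. As $T_0$ is countable, some extension of $s_{t^*}$ in $T_0$ is stable for a non-small set of the $z\in X_t$ above $s_t$. Replace $s_{t^*}$ by this extension and $X_t$ by this set. Then extend $s_t$ so that $X_t$ is again large above it.

Now pick $z\in X_{t^*}$ above $s_{t^*}$. Let $d=d^0_z$ if $t^*\in a$, and $d=d^1_z$ otherwise. Group the other nodes of the level by their meet with $t^*$. If a group has more than one member, then its meet $b$ lies in $a^\wedge\setminus a$ and $b\not\subseteq t^*$. By $(\ddagger)$ and $(\dagger)$, the nodes $s_t$ of each group can be extended in $T$ to the level of $d$ in the order prescribed by the type. The position of $d$ and the order between different groups are automatically correct, because both orders are vip.

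By elementarity, such a node $d$, longer than all the $s_t$, and such extensions exist in $N$. Take these as the values of $\phi$. If $t'$ is an immediate successor of $t$ in $\hat a$, put $X_{t'}=X_t$. Put $s_{t'}=\phi(t)$ if $t\ne t^*$, and $s_{t'}=\phi(t)\cat\seq{t'(\lg(t))}$ if $t=t^*$. The preliminary step preserves $(\ddagger)$.

The resulting map sends $a$ into $Y$. It preserves levels, meets, the directions taken at meets, and the level order. The remaining digits that matter for the type are $0$ on both sides, by sparseness. So $\phi[a]$ has the given type.
\end{proof}

\begin{cor}\label{canon}
If $(*)$ holds, then for each $c:[D]^{<\omega}\to\sigma$ with $\sigma<\kappa$ there is a copy $Y\subseteq D$ on which $c$ depends only on the type.
\end{cor}

\begin{proof}
Apply $(*)$ to the coloring by pairs (type, value of $c$). In dimension $m$ at most $t_m^+$ pairs occur on the copy, while all $t_m^+$ types occur.
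\end{proof}

\section{Arrays and forecasts}\label{sec.forecast}

In this section $\kappa$ is inaccessible. Fix $c:[\tr]^{<\omega}\to\sigma$ with $\sigma<\kappa$, and a well-order $<^*$ of $V_\kappa$.

\begin{definition}
A \emph{signature} is a set $C\subseteq\omega\times\kappa$ of \emph{labels}, each with an arity in $\omega$, which includes the set $C_0=\{0\}\times\kappa$ as unary labels. The label $(k,\beta)$ has \emph{index} $\beta$, and $C|\alpha$ is the set of labels in $C$ of index less than $\alpha$. For a set $S$ of size less than $\kappa$, or any set of ordinals, let
\[
C[S]=\{(v,b):b\in C,\ v\subseteq S,\ |v|\text{ is the arity of }b\}.
\]
A \emph{$C$-array on $S$} is a partial function $p$ from $C[S]$ to $2$ of size less than $\kappa$. Its \emph{entry} $p(v)$ at a finite set $v$ is the partial function $b\mapsto p(v,b)$.

An array $x$ has \emph{height} $\alpha$ if its domain is $(C|\alpha)[S]$. It then assigns to each $s\in S$ the node $\nd_x(s)\in{}^\alpha2$ given by $\beta\mapsto x(\{s\},(0,\beta))$. It is \emph{separated} if $\nd_x$ is injective.
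\end{definition}

For an injection $h:S'\to S$, let $p^h(v,b)=p(h[v],b)$. We identify a finite subset $u$ of a well-ordered set with its increasing enumeration, so $p^u$ is an array on the number $|u|$. We write $p\rest C'$ for the restriction to the labels in $C'$.

The next definition describes a local way of passing from one level of a tree to the requirements on the next.

\begin{definition}
A \emph{$C$-cell of height $\alpha$} is a triple $(\alpha,v,x)$, where $v\subseteq{}^{\alpha+1}2$ is finite and $x$ is a $C$-array of height $\alpha$ on $v^-=\{t\rest\alpha:t\in v\}$ for which $\nd_x$ is the identity. A \emph{$C$-rule} $R$ assigns to each cell a partial function, of size less than $\kappa$, from the labels of arity $|v|$ to $2$, so that:
\begin{itemize}
\item[(R1)] if $|v^-|=|v|$, then $R(\alpha,v,x)\supseteq x(v^-)$;
\item[(R2)] if $v=\{t\}$, then $R(\alpha,v,x)$ has the value $t(\alpha)$ at $(0,\alpha)$.
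\end{itemize}
\end{definition}

Suppose $x$ is a separated array of height $\alpha$ on $S$. Identify $s\in S$ with $\nd_x(s)$, and $(s,\epsilon)\in S\times2$ with $\nd_x(s)\cat\seq\epsilon$. Each finite $v\subseteq S\times2$ then determines a cell, by restricting $x$ to $v^-$. Distinct sets determine distinct cells. Let $R[x]$ be the array on $S\times2$ whose entry at $v$ is the value of $R$ on this cell. For every injection $h$ into $S$,
\begin{equation}\label{local}
R[x^h]=R[x]^{h\times\mathrm{id}}.
\end{equation}

Let $\tau$ be the type of a finite set $a$. Let $u_0,\dots,u_r$ be the levels of $\hat a$, each enumerated in the level order, and let $n_l=|u_l|$. Thus $n_0=1$. For $l\ge1$ define $h_l:n_l\to n_{l-1}\times2$ by
\[
h_l(i)=(i',\epsilon)\iff u_{l-1}(i')\cat\seq\epsilon\subseteq u_l(i).
\]
This map is injective, since $\hat a$ is closed under meets. The numbers $n_l$, the maps $h_l$, and the positions of the members of $a$ in $\seq{u_0,\dots,u_r}$ depend only on $\tau$.

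List all types recursively, and replace each $\tau$ by the block
\[
(\tau,r),\ (\tau,r-1),\ \dots,\ (\tau,0).
\]
This gives an $\omega$-sequence of \emph{stages}. If stage $k$ is $(\tau,l)$, let $n(k)=n_l$.

We shall consider signatures $C_0\subseteq C_1\subseteq\cdots$ and sets $E_k$ of triples $(\eta,p,j)$, where $\eta\in V_\kappa$, $p$ is a $C_{k+1}$-array on $n(k)$, and $j<\sigma$. Call $E_k$ \emph{dense} if for all such $\eta$ and $p$ there is $(\eta,p',j)\in E_k$ with $p'\supseteq p$.

From $C_0,\dots,C_k$ and dense $E_0,\dots,E_{k-1}$ we define a $C_k$-rule $R_k$ and a function $F_k$ with values in $\sigma$. The arguments of $F_k$ are a parameter $\eta\in V_\kappa$ and a $C_k$-array $y$ on $n(k)$ which has a height. Values not specified below are $0$.

\paragraph{The rules.} Let $R_0$ have the smallest values allowed by (R1) and (R2). To define $R_{k+1}$, start with the rule whose value at $(\alpha,v,x)$ is $R_k(\alpha,v,x\rest C_k)$, together with $x(v^-)$ if $|v^-|=|v|$. If stage $k$ is $(\tau,0)$, this is $R_{k+1}$. If stage $k$ is $(\tau,l)$ with $l\ge1$, enlarge the values to arrange:
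\begin{itemize}
\item[(R3)] if $y$ is a separated $C_{k+1}$-array of height $\alpha$ on $n_{l-1}$, and $\eta$ is a finite sequence of finite tuples from ${}^{\alpha\ge}2$, then some $(\eta,p,j)\in E_k$ has $p\subseteq R_{k+1}[y]^{h_l}$.
\end{itemize}
To do so, fix $\alpha$ and go through the fewer than $\kappa$ pairs $(\eta,y)$. If $R$ is the current rule, use density to extend $R[y]^{h_l}$ to a suitable $p$. Then make the entries of $p$ the new values of the corresponding cells, which are distinct. Take unions at limit steps. The values keep size less than $\kappa$ by regularity.

\paragraph{The functions.} Suppose stage $k$ is $(\tau,r)$, the first of its block, and $\eta\cat\seq{\nd_y}$ is a sequence of tuples of nodes with $n_0,\dots,n_r$ entries respectively. Let $F_k(\eta,y)$ be the color under $c$ of the set of nodes in the positions which $\tau$ marks as members of $a$.

If stage $k$ is $(\tau,l)$ with $l\ge1$, and $y$ is separated, let $F_{k+1}(\eta,y)$ be the least $j$ such that
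\begin{equation}\label{derived}
(\eta\cat\seq{\nd_y},p,j)\in E_k\quad\text{for some }p\subseteq R_{k+1}[y]^{h_l}.
\end{equation}

All choices are made using $<^*$, and the recursion at each height is a set in $V_\kappa$. Hence $F_k$ is first-order definable in
\begin{equation}\label{definable}
(V_\kappa,\in,<^*,c,C_0,\dots,C_k,E_0,\dots,E_{k-1}).
\end{equation}

\begin{definition}\label{forecast}
Suppose each $E_k$ is dense, and let $C=\bigcup_kC_k$. The sequence $\seq{C_k,E_k:k<\omega}$ is a \emph{forecast} for $c$ if the following holds. Given a well-ordered set $S$ of size less than $\kappa$, a $C$-array $p$ on $S$, and $\gamma<\kappa$, there is a $C$-array $x\supseteq p$ on $S$, having a height, such that
\[
F_k(\eta,x^u\rest C_k)=j
\]
whenever $k<\omega$, $u\in[S]^{n(k)}$, $(\eta,p',j)\in E_k\cap V_\gamma$ and $p'\subseteq p^u$.
\end{definition}

\begin{lemma}\label{core}
If $c$ has a forecast, then the conclusion of Theorem \ref{tree} holds for $c$ and every level order $\prec$.
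\end{lemma}

\begin{proof}
The union $R(\alpha,v,x)=\bigcup_kR_k(\alpha,v,x\rest C_k)$ is a $C$-rule. By recursion on $i<\kappa$ we define $C$-arrays $p_i\subseteq x_i$ on the well-ordered set $({}^i2,\prec)$, with $x_i$ separated. We put $e(s)=\nd_{x_i}(s)$ for $s\in{}^i2$. We maintain, for $i'\le i$ and finite $v\subseteq{}^i2$, that
\begin{equation}\label{cohere}
p_{i'}(v\rest i')\subseteq p_i(v)\quad\text{if $t\mapsto t\rest i'$ is injective on $v$},
\end{equation}
where $v\rest i'=\{t\rest i':t\in v\}$.

The set ${}^02$ has one element. Using density $\omega$ times, in increasing order of $k$, choose $p_0$ and colors $j_\tau$ so that whenever stage $k$ is $(\tau,0)$ there is $(\seq{},p,j_\tau)\in E_k$ with $p\subseteq p_0$.

Let $p_{i+1}=R[x_i]$, identifying ${}^i2\times2$ with ${}^{i+1}2$. Then (R1) preserves \eqref{cohere}. For limit $i$, let $p_i(v)$ be the union of the chain of earlier entries occurring in \eqref{cohere}.

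Given $p_i$, choose $x_i$ by Definition \ref{forecast}. Take $\gamma$ so large that $V_\gamma$ contains every triple $(\eta,p',j)$ in which $\eta$ is a finite sequence of tuples of earlier values of $e$, $p'$ is contained in some $p_i^u$, and $j<\sigma$. By (R2) and \eqref{cohere}, $s\cat\seq\epsilon\subseteq t$ implies $e(s)\cat\seq\epsilon\subseteq e(t)$. So $x_i$ is separated, and $e$ is a strong embedding.

Now let $a$ have type $\tau$, and let $u_l\subseteq{}^{i_l}2$, for $l\le r$, be the levels of $\hat a$. Put
\[
y_l=x_{i_l}^{u_l},\qquad \eta_l=\seq{\nd_{y_0},\dots,\nd_{y_{l-1}}},\qquad f_l=F_k(\eta_l,y_l\rest C_k),
\]
where stage $k$ is $(\tau,l)$. By definition $f_r=c(e[a])$.

Let $l\ge1$. By (R3) and \eqref{derived} there is $(\eta_l,p,f_{l-1})\in E_k$ with $p\subseteq R[y_{l-1}]^{h_l}$. By \eqref{local}, the entries of $R[y_{l-1}]^{h_l}$ are those of $p_{i_{l-1}+1}$ at the restrictions of the subsets of $u_l$. This restriction is injective on $u_l$, so \eqref{cohere} gives $p\subseteq p_{i_l}^{u_l}$. The choice of $x_{i_l}$ now gives $f_l=f_{l-1}$.

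Finally $p_0\subseteq p_{i_0}^{u_0}$ by \eqref{cohere}, so $f_0=j_\tau$. Hence $c(e[a])=j_\tau$.
\end{proof}

\section{Forecasts from Cohen subsets}\label{sec.cohen}

We regard $\Add(\alpha,\lambda)$ as the set of partial functions from $\lambda$ to $2$ of size less than $\alpha$. To read an array from a generic function, we must assign a coordinate in $\lambda$ to each pair $(v,b)$. The assignment is a version, in terms of indiscernibles, of Shelah's system of supports (\cite{Sh288}, \cite[Section 7]{DLM}). Taking ultrafilter limits of colors along generic branches is Harrington's idea.

Let $\mathcal A$ be an expansion of some $(H(\chi),\in)$ with a definable well-order. Let $\alpha<\lambda<\chi$ be cardinals, with $\alpha$ inaccessible. Let $J\subseteq\lambda$ be a set of indiscernibles for $\mathcal A$ over the parameters $V_\alpha\cup\{\alpha,\lambda\}$. Tuples from $J$ are always increasing. Fix an infinite $Z\subseteq J$ which is \emph{spaced}: infinitely many members of $J$ precede $\min Z$, and infinitely many follow each member of $Z$ before any later member of $Z$.

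Let $w$ be a function on $N$-tuples from $J$, definable from these parameters. A place $i<N$ is \emph{essential} if changing only the $i$th entry changes the value. By indiscernibility, either every such change does so or none does.

\begin{lemma}\label{essential}
The value of $w$ depends only on the entries in essential places. If there are $n$ such places, $w$ therefore induces a function $w^*$ on $[Z]^n$. If $w_1,w_2$ are two such functions and $w_1^*(v_1)=w_2^*(v_2)$, then $v_1=v_2$ and $w_1^*=w_2^*$.
\end{lemma}

\begin{proof}
Two tuples agreeing in the essential places can both be moved to their coordinatewise maximum by raising inessential entries one at a time, from last to first. This proves the first assertion.

Suppose $w_1^*(v_1)=w_2^*(v_2)$ and $\zeta\in v_1\setminus v_2$. Complete $v_1$ and $v_2$ to argument tuples, using members of $J\setminus Z$ other than the successor $\zeta'$ of $\zeta$ in $J$. Replacing $\zeta$ by $\zeta'$ preserves the equation, by indiscernibility, and does not change its right side. This is impossible, since $\zeta$ is in an essential place. By symmetry $v_1=v_2$, and indiscernibility gives $w_1^*=w_2^*$.
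\end{proof}

Let $w_0(\beta,z)$ be the G\"odel code of the pair $(\beta,z)$. Suppose $w_1,\dots,w_k$ are further functions into $\lambda$, definable from $\alpha$ and $\lambda$, whose arguments are an ordinal $\beta<\alpha$ and a tuple from $J$. Admit $(l,\beta)\in(k+1)\times\alpha$ as a label if $w_l(\beta,\cdot)^*$ differs from the functions given by all lexicographically earlier pairs. Its arity is the number of essential places. Call the set of admitted labels $C_k|\alpha$, and define
\[
\pi_k:(C_k|\alpha)[Z]\to\lambda,\qquad \pi_k(v,(l,\beta))=w_l(\beta,\cdot)^*(v).
\]
This map is injective by Lemma \ref{essential}. All pairs $(0,\beta)$ are admitted and unary, and adding a function $w_{k+1}$ extends both the set of labels and the map. We define $\pi_k^u$ as we did for arrays.

\begin{lemma}\label{place}
Let $n<\omega$.
\begin{enumerate}
\item There are a function $\Pi$, definable from $\alpha,\lambda$, and $n$ of its places, such that $\Pi(\bar z)=\pi_k^u$ whenever the tuple $\bar z$ from $J$ has $u\in[Z]^n$ in these places. So all the $\pi_k^u$, for $u\in[Z]^n$, satisfy the same formulas over $V_\alpha\cup\{\alpha,\lambda\}$.
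\item If $W$ is a function into $[\lambda]^\alpha$ definable from $\alpha,\lambda$, then $w_{k+1}$ can be chosen so that $W(\pi_k^u)\subseteq\ran(\pi_{k+1}^u)$ for all $u\in[Z]^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ exceed twice the number of arguments of each $w_l$. Let $\bar z$ have $N$ further entries before, between and after the members of $u$. Subtuples of $\bar z$ suffice to test which places of $w_l(\beta,\cdot)$ are essential and whether two induced functions are equal. They also suffice to evaluate these functions at subsets of $u$. All this is uniform in $\beta$, and so defines $\pi_k^u$ from $\bar z$.

(2) Let $w_{k+1}(\cdot,\bar z)$ be the least map of $\alpha$ onto $W(\Pi(\bar z))$. The further entries of $\bar z$ are inessential. So every member of $W(\pi_k^u)$ has the form $w_{k+1}(\beta,\cdot)^*(v)$ with $v\subseteq u$, and this induced function belongs to some admitted label.
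\end{proof}

\begin{proof}[Proof of Theorem \ref{tree} in situation (a)]
Here $\kappa$ is inaccessible. Let $\dot g$ name the generic function for $\Add(\kappa,\lambda)$, and let $\dot U$ name a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Let $\mathcal A$ be a large $(H(\chi),\in)$ with a well-order and with constants for $\lambda$, $\dot U$ and every subset of $V_\kappa$.

We use the familiar fact that $\lambda\to(\kappa)^{<\omega}_\mu$ implies $\lambda\to(\kappa)^{<\omega}_{2^\mu}$ for infinite $\mu$. To see it, given a coloring into ${}^\mu2$, color a set of size $2n$ by the first difference between the colors of its lower and upper halves, or by ``equal''. Three binary sequences cannot pairwise first differ at the same place. So the homogeneous value is ``equal'', and any two $n$-element subsets of the homogeneous set have the color of a later one.

The language of $\mathcal A$ has size $2^\kappa$, so there is a set $J\subseteq\lambda$ of indiscernibles of order type $\kappa$. Take a spaced $Z\subseteq J$ of order type $\kappa$, and let $\alpha=\kappa$.

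Suppose $w_0,\dots,w_k$ and dense $E_0,\dots,E_{k-1}$ are given. They determine $C_k$ and $F_k$, which are named by constants of $\mathcal A$. Put $n=n(k)$. For $\eta\in V_\kappa$ and an injection $\rho:C_k[n]\to\lambda$, let $\dot f(\eta,\rho)$ name the value taken for $\dot U$-almost all $\delta$ by
\[
F_k\bigl(\eta,\ (\dot g\circ\rho)\rest(C_k|\delta)\bigr).
\]
This makes sense because the forcing does not change $V_\kappa$. For each $\eta$ take the least maximal antichain deciding this value. By the $\kappa^+$-chain condition, there is a least set $W(\rho)\in[\lambda]^\kappa$ containing the domains of all members of these antichains. Choose $w_{k+1}$ by Lemma \ref{place}(2), and put
\[
(\eta,p,j)\in E_k\iff p\circ(\pi_{k+1}^u)^{-1}\Vdash\dot f(\eta,\pi_k^u)=j.
\]
By Lemma \ref{place}(1), this does not depend on $u\in[Z]^n$.

The set $E_k$ is dense. Indeed, $p\circ(\pi_{k+1}^u)^{-1}$ is compatible with a member of the antichain for $(\eta,\pi_k^u)$. Their union has its domain in $\ran(\pi_{k+1}^u)$, so it comes from an array extending $p$.

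Let $S,p,\gamma$ be as in Definition \ref{forecast}. We may assume $S\subseteq Z$. With $\pi=\bigcup_k\pi_k$, the function $p\circ\pi^{-1}$ is a condition. There are fewer than $\kappa$ required equations. This condition forces each of them to hold, for $\dot U$-almost all $\delta$, of the restriction of $\dot g\circ\pi$ to $(C|\delta)[S]$. Extend it to decide a $\delta$ above the indices in $p$ for which all the equations hold, and then to decide that restriction. The resulting array is the required $x$. So $c$ has a forecast, and Lemma \ref{core} applies.
\end{proof}

\section{Forecasts from a Ramsey cardinal}\label{sec.ramsey}

We now add $\lambda$ Cohen subsets to $\alpha$ for generically chosen pairs $\alpha<\lambda$ below $\kappa$. The pairs are chosen as in Woodin's fast function forcing; see \cite{Ha}. This lets one set of indiscernibles supply $\alpha$, $\lambda$ and $J$.

\begin{definition}
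Define $P_\delta$ by recursion on the inaccessible $\delta\le\kappa$. A condition is a function $q$ whose domain is a set of inaccessibles below $\delta$, bounded below each inaccessible $\le\delta$. For $\gamma\in\dom q$ we require that $q\rest\gamma\in P_\gamma$ and $q(\gamma)=(\lambda_\gamma,\dot s_\gamma)$. Here $\lambda_\gamma\in(\gamma,\delta)$ is inaccessible, and $\dot s_\gamma\in V_{\lambda_\gamma}$ is a $P_\gamma$-name forced by every condition to lie in $\Add(\gamma,\lambda_\gamma)$.

Put $q'\le q$ if $\dom q'\supseteq\dom q$ and, for each $\gamma\in\dom q$, we have $\lambda'_\gamma=\lambda_\gamma$ and $q'\rest\gamma\Vdash\dot s'_\gamma\supseteq\dot s_\gamma$.
\end{definition}

Thus $P_\delta=P_\kappa\cap V_\delta$. For inaccessible $\alpha<\lambda<\delta$, let $b=b_{\alpha\lambda}$ be the condition with domain $\{\alpha\}$ and value $(\lambda,\emptyset)$. The conditions below $b$ are the unions $l\cup r$, where the \emph{lower part} $l$ ranges over a set $L=L_{\alpha\lambda}$ which we identify with $P_\alpha*\Add(\alpha,\lambda)$, and the \emph{upper part} $r$ is a condition with domain above $\lambda$. We have $|L|=\lambda$. A generic filter containing $b$ induces a generic filter on $L$, and hence a function $g_\alpha:\lambda\to2$. For upper parts write $r'\le^*r$ if $b\cup r'\le b\cup r$.

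\begin{lemma}\label{factor}
Let $\delta\le\kappa$ be inaccessible.
\begin{enumerate}
\item For $\alpha,\lambda$ as above, every $\le^*$-decreasing sequence of length at most $\lambda$ has a lower bound. Given an upper part $r$ and $\lambda$ sets $O$ which are dense and open below $b$, there is $r'\le^*r$ such that each set $\{l:l\cup r'\in O\}$ is dense in $L$.
\item After forcing with $P_\delta$, the cardinal $\delta$ is inaccessible and every set of rank less than $\delta$ has a name in $V_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $\delta$. For a lower bound, take the union of the domains. At $\gamma$, take a name for the union of the Cohen conditions if this is a function, and for $\emptyset$ otherwise. This gives a condition, since $\gamma>\lambda$ remains regular by the induction hypothesis.

Given $l_0\in L$ and $O$, choose $l\cup r_1\le l_0\cup r$ in $O$. Modify each name in $r_1$ so that it keeps its value if $l$ is in the generic filter, and otherwise has the value given by $r$, or $\emptyset$ outside $\dom r$. By induction along the domain, the result $r'$ satisfies $r'\le^*r$ and $l\cup r'\le l\cup r_1$. Repeating this for all $\lambda$ pairs $(l_0,O)$ proves (1).

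If the inaccessibles are bounded in $\delta$, then $P_\delta\in V_\delta$ and (2) is clear. Otherwise the generic filter contains conditions $b_{\alpha\lambda}$ with $\alpha$ arbitrarily large. By (1), every $\lambda$-sequence of ordinals then lies in the extension by $L_{\alpha\lambda}\in V_\delta$. This implies (2).
\end{proof}

We use the theorem on good indiscernibles (see \cite{Do,Gi}) in the following form. If $\kappa$ is Ramsey, then for every expansion of $(V_\kappa,\in)$ by finitely many predicates there is an unbounded set $I\subseteq\kappa$ of inaccessibles such that, for each $\gamma\in I$, the set $I\setminus\gamma$ is indiscernible over parameters from $V_\gamma$.

\begin{lemma}\label{good}
Such a structure has an expansion $\mathcal A$ with the following property. For every formula $\varphi$, the truth value of $\varphi(\eta,\bar\gamma)$ is the same for all tuples $\bar\gamma$ from $I$ above the rank of $\eta$, and the set $T_\varphi$ of those $\eta$ for which it is true is definable in $\mathcal A$.
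\end{lemma}

\begin{proof}
Add as predicates the relations $T_\varphi$ for the formulas of the original language, allowing $\eta$ to be a tuple. These include the original relations and are closed under Boolean operations. They are closed under projection, since $\exists y\,((\eta,y)\in T_\varphi)$ holds exactly when $(\exists y\in V_{\gamma_0})\,\varphi(\eta,y,\bar\gamma)$ holds for $\bar\gamma$ above $\eta$. So every relation definable in the expansion is some $T_\varphi$. Finally, for $\bar\xi$ from $I$ above $\eta$, the statement $(\eta,\bar\xi)\in T_\varphi$ means $\varphi(\eta,\bar\xi,\bar\gamma)$ for higher $\bar\gamma$. This is independent of $\bar\xi$, and defines one of the added predicates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree} in situation (b)]
Work first in the ground model $V$, where $\kappa$ is Ramsey. Fix $\sigma<\kappa$, and $P_\kappa$-names for the coloring $c$ and for a well-order $<^*$ of $V[G]_\kappa$. Expand $(V_\kappa,\in)$ by a well-order, by $\sigma$, and by the forcing relations for atomic statements about $(V[G]_\kappa,\in,<^*,c)$ with names from $V_\kappa$. Take $I$ and $\mathcal A$ as in Lemma \ref{good}.

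Call a name for a subset of $V[G]_\kappa$ \emph{definable} if the relation of forcing membership in it, for names in $V_\kappa$, is definable in $\mathcal A$. By Lemma \ref{factor}(2), quantifiers over $V[G]_\kappa$ can be read as ranging over names in $V_\kappa$. So a set which is first-order definable over $V[G]_\kappa$ from finitely many sets with definable names has a definable name.

A \emph{frame} is a triple $(\alpha,\lambda,Z)$, where $\alpha<\lambda$ are in $I$ and $Z$ is an infinite spaced subset of $J=I\cap(\alpha,\lambda)$. There are frames with $\alpha$ and $\otp(Z)$ arbitrarily large below $\kappa$. Lemmas \ref{essential} and \ref{place} apply in each frame, and we use the same formulas for the $w_k$ in all frames. Whether $(l,\beta)$ is admitted, and its arity, are expressed by formulas about $\beta$ and finitely many members of $I$. By Lemma \ref{good}, the sets $C_k|\alpha$ are therefore the restrictions of one definable signature $C_k$. Likewise, by Lemma \ref{place}(1), the truth of a formula
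\begin{equation}\label{uniform}
\varphi(\eta,\alpha,\lambda,\pi_k^u)\qquad(\eta\in V_\alpha,\ u\in[Z]^n)
\end{equation}
does not depend on the frame or on $u$, and is a definable property of $\eta$.

We construct the functions $w_k$, upper parts $r_k(\alpha,\lambda)$ definable from $\alpha,\lambda$, and definable names $\dot E_k$ forced to be dense. Start with $r_0=\emptyset$. Suppose we have $w_0,\dots,w_k$, $r_k$ and $\dot E_0,\dots,\dot E_{k-1}$. By \eqref{definable}, $F_k$ has a definable name. Put $n=n(k)$.

\emph{Supports.} There are $\lambda$ pairs $(\dot\eta,\rho)$, where $\dot\eta\in V_\alpha$ is a name and $\rho:(C_k|\alpha)[n]\to\lambda$ is an injection. By Lemma \ref{factor}(1) there is a least $r_{k+1}\le^*r_k$ such that, for each pair and for densely many $l\in L$,
\[
l\cup r_{k+1}\text{ decides }\dot F_k(\dot\eta,\dot g_\alpha\circ\rho).
\]
For each pair take the least maximal antichain of such $l$. The forcing $P_\alpha$ has size at most $\alpha$ and keeps $\alpha$ inaccessible. Hence $L$ is $\alpha^+$-c.c., and for each $l$ at most $\alpha$ ordinals can belong to the domain of its Cohen part. Let $W(\rho)\in[\lambda]^\alpha$ be the least set containing all these ordinals, for all members of the antichains for $\rho$. Choose $w_{k+1}$ by Lemma \ref{place}(2).

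\emph{The name $\dot E_k$.} For a condition $q$, names $\dot\eta,\dot p\in V_\kappa$ and $j<\sigma$, consider the statement
\begin{equation}\label{predict}
q\cup b_{\alpha\lambda}\cup r_{k+1}\Vdash
\bigl(\dot p\subseteq\dot g_\alpha\circ\pi_{k+1}^u\ \Longrightarrow\
\dot F_k(\dot\eta,\dot g_\alpha\circ\pi_k^u)=j\bigr),
\end{equation}
in a frame with $q,\dot\eta,\dot p\in V_\alpha$ and with $u\in[Z]^n$. It has the form \eqref{uniform}. So it is a definable property of $(q,\dot\eta,\dot p,j)$, independent of the frame and of $u$. Let $E_k$ consist of the triples $(\dot\eta^G,\dot p^G,j)$ such that $\dot p^G$ is a $C_{k+1}$-array on $n$ and \eqref{predict} holds for some $q\in G$. This set has a definable name.

\emph{Density.} Let $\dot\eta,\dot p\in V_\kappa$, and let $q$ force that $\dot p$ is a $C_{k+1}$-array on $n$ with indices below a given $\gamma<\kappa$. Take a frame with $q,\dot\eta,\dot p,\gamma\in V_\alpha$, and take $u\in[Z]^n$. The condition $(q,\dot p\circ(\pi_{k+1}^u)^{-1})$ of $L$ is compatible with some member $(q_1,\dot s)$ of the antichain for $(\dot\eta,\pi_k^u)$. Let $j$ be the value which that member decides together with $r_{k+1}$.

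Some $q'\le q,q_1$ in $P_\alpha$ forces that $\dot p\cup(\dot s\circ\pi_{k+1}^u)$ is a function. This function has rank less than $\alpha$. By Lemma \ref{factor}(2) we may assume that $q'$ forces it to equal $\dot p'$ for a name $\dot p'\in V_\alpha$. Since $\dom\dot s$ is forced to lie in $\ran(\pi_{k+1}^u)$, the inclusion $\dot p'\subseteq\dot g_\alpha\circ\pi_{k+1}^u$ implies $\dot s\subseteq\dot g_\alpha$. Thus \eqref{predict} holds for $(q',\dot\eta,\dot p',j)$. So $q'\cup b_{\alpha\lambda}$ forces $\dot p'\supseteq\dot p$ and $(\dot\eta,\dot p',j)\in\dot E_k$. This shows that $E_k$ is forced to be dense, and completes the recursion.

\emph{The forecast.} In $V[G]$, let $S,p,\gamma$ be as in Definition \ref{forecast}, with $S$ an ordinal. For each $k$ and each triple in $E_k\cap V[G]_\gamma$, choose witnesses to \eqref{predict}. Since $\kappa$ is inaccessible in $V[G]$, some $V_\delta$ with $\delta<\kappa$ contains all these witnesses, the ordinal $S$, a name $\dot p$ for $p$, and a bound on the indices in $p$.

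Let $q_0$ be any condition forcing that $\dot p$ is an array on $S$ with that bound. In $V$, take a frame with $\alpha>\delta$, $q_0\in V_\alpha$ and $\otp(Z)\ge S$, and identify $S$ with an initial segment of $Z$. Let $\pi=\bigcup_k\pi_k$, and let $r$ be a $\le^*$-lower bound of the $r_k(\alpha,\lambda)$. Then $q_0$ has an extension with lower part $(q_0,\dot p\circ\pi^{-1})$ and upper part $r$.

By genericity, some extension of this form lies in $G$. For its frame, let $x$ be the restriction of $g_\alpha\circ\pi$ to $(C|\alpha)[S]$. Then $x\supseteq p$. For each chosen witness $q\in G$ we have $q\cup b_{\alpha\lambda}\cup r_{k+1}\in G$. So \eqref{predict} gives all the required equations. Hence $c$ has a forecast in $V[G]$, and Lemma \ref{core} applies.
\end{proof}

\section{Necessary conditions}\label{sec.nec}

The first assertion below completes the proof of Theorem \ref{main}.

\begin{theorem}\label{strength}
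If $(*)$ holds, then $\kappa$ is Ramsey. If $\Qk\to(\Qk)^{<\omega}_{\omega_1,\,<\omega}$, then $\kappa$ is J\'onsson.
\end{theorem}

\begin{proof}
Given $f:[\kappa]^{<\omega}\to2$, color a finite $a\subseteq D$ by $f(\{\lg(s):s\in a\})$, and take $Y$ from Corollary \ref{canon}. Use Lemma \ref{inside} to choose an increasing continuous sequence $\seq{s_\nu:\nu<\kappa}$ in $T$, with $s_{\nu+1}$ inside $s_\nu$, and points $y_\nu\in Y_{s_\nu}$ which lie to the left of $Y_{s_{\nu+1}}$ and are shorter than $s_{\nu+1}$. For $\nu<\mu$ the meet $y_\nu\wedge y_\mu$ is $b_\nu=y_\nu\wedge s_{\nu+1}$, and
\[
\lg(b_\nu)<\lg(y_\nu)<\lg(b_\mu).
\]
For a finite set $a$ of these points, each level of $\hat a$ has at most two nodes, and the vip condition fixes their order. So all such sets of a given size have the same type, and $\{\lg(y_\nu):\nu<\kappa\}$ is homogeneous for $f$.

The second relation gives, for each coloring $[\kappa]^{<\omega}\to\omega_1$, a set of size $\kappa$ with only countably many colors. This implies $\kappa\to[\kappa]^{<\omega}_\kappa$.
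\end{proof}

J\'onsson and Ramsey cardinals are equiconsistent by Mitchell \cite{Mi}. A strongly embedded subtree of height $\kappa$ is a copy of $\Qk$. So the weaker relation in Question 8.3 of \cite{DLM} also has exactly the strength of a Ramsey cardinal.

\begin{proof}[Proof of Theorem \ref{gch}]
Fix a large $(H(\chi),\in)$ with a well-order and a constant for $\kappa$. List its definable functions as $f_0,f_1,\dots$. Color an $m$-element subset of $\Qk$, enumerated increasingly, by the finite table which records the values of $f_0,\dots,f_m$ on tuples from it whenever these values are natural numbers. There are countably many colors. Let $Y$ be a copy with finitely many colors in each dimension.

Call a set \emph{thin} if it is contained in $f_i[Y^n]$ for some $i$, where $f_i$ is $n$-ary. The union of the thin sets is the Skolem hull $N$ of $Y$. The image of a finite product of thin sets under a function definable with parameters from $N$ is thin. By the choice of $Y$, every thin subset of $\omega$ is finite.

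\begin{claim}\label{thin}
Let $\theta$ be regular and uncountable, and suppose $\mu$ is the least ordinal in $N$ with a thin subset of size $\theta$. Then $\mu$ is weakly inaccessible.
\end{claim}

\begin{proof}
Take a thin $X\subseteq\mu$ of order type $\theta$. By minimality $\mu$ is a limit ordinal. Suppose $\cf\mu<\mu$, and let $K\in N$ be cofinal in $\mu$ of order type $\cf\mu$. Each fiber of the map $\xi\mapsto\otp(K\cap\xi)$ on $X$ is bounded by a member of $N\cap\mu$, and so has size less than $\theta$. The image is then a thin subset of $\cf\mu$ of size $\theta$, a contradiction. So $\mu$ is regular and uncountable.

Suppose $\mu=\nu^+$. Choose in $N$ a sequence of closed cofinal sets $K_\beta\subseteq\beta$, for $0<\beta<\mu$, of order type at most $\nu$. The walk from $\beta$ to $\alpha<\beta$ is given by $\beta_0=\beta$ and $\beta_{i+1}=\min(K_{\beta_i}\setminus\alpha)$, and stops on reaching $\alpha$. The numbers of steps of walks between members of $X$ form a thin set, so they are bounded by some $n$. Code such a walk by
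\[
\seq{\otp(K_{\beta_i}\cap\alpha):i<n},
\]
using the entry $\nu$ once the walk has stopped. The entries lie in finitely many thin subsets of $\nu+1$, so they form a set $S$ of size less than $\theta$.

For fixed $\beta$, the code is strictly increasing in $\alpha$ lexicographically. Indeed, for $\alpha<\alpha'$ the walks coincide as long as their entries do, the entry for $\alpha$ at a common point is at most that for $\alpha'$, and it is smaller if that point is $\alpha'$. Hence $\otp(X\cap\beta)\le\otp(S)^n<\theta$ for all $\beta\in X$, where the power is an ordinal power. This contradicts $\otp(X)=\theta$.
\end{proof}

The lengths of the members of $Y$ form a thin subset of $\kappa$, which is unbounded by Lemma \ref{inside}. Claim \ref{thin} with $\theta=\kappa$ shows that $\kappa$ is weakly inaccessible.

Let $\delta_0<\kappa$ be any infinite cardinal. Choose cardinals $\delta_0<\delta_1<\dots<\kappa$ and intervals $B_t$ of $Y$, for $t\in\prod_{i<n}\delta_i$ and $n<\omega$, as follows. The intervals $B_{t\cat\seq\xi}$, for $\xi<\delta_n$, are pairwise disjoint and lie in the interior of $B_t$. The cardinal $\delta_{n+1}$ exceeds the lengths of all endpoints chosen so far. Put $\delta=\sup_n\delta_n<\kappa$, and let $\gamma<\kappa$ be the least ordinal of $N$ which is at least $\delta$.

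For each $t\in\prod_n\delta_n$ choose $y_t\in\bigcap_nB_{t\rest n}$. Any two of these points are separated by a node of length less than $\delta$. By convexity, their restrictions to $\gamma$ are distinct. So, by K\"onig's theorem, the thin set $\{y\rest\gamma:y\in Y\}$ has size greater than $\delta$. An injection in $N$ carries it into the cardinal $2^{|\gamma|}$.

Apply Claim \ref{thin} with $\theta=\delta^+$ to get a weakly inaccessible $\mu\le2^{|\gamma|}$. Since $N\cap\gamma\subseteq\delta$, we have $\mu>\gamma$. As $|\gamma|>\delta_0$, the theorem follows.
\end{proof}

\section{Further remarks}\label{sec.remarks}

The hypothesis of \cite{DLM}, even when assumed for every $m$, does not imply the simultaneous relation. Start with GCH and a supercompact $\kappa$. Force with the Easton iteration which adds $\alpha^{+\omega+1}$ Cohen subsets to each inaccessible $\alpha<\kappa$. By Silver's lifting argument (see \cite{Cu}), $\kappa$ is measurable after adding a further $\lambda=\kappa^{+\omega+1}$ Cohen subsets. By the Erd\H os--Rado theorem, $\lambda\to(\kappa)^{2m}_{2^\kappa}$ for all $m$. But $2^\gamma\le\gamma^{+\omega+2}$ for every infinite $\gamma$, so Theorem \ref{gch} applies. In this model $\Qk\to(\Qk)^m_{<\kappa,\,t_m^+}$ holds for each $m$, while $\Qk\to(\Qk)^{<\omega}_{\omega,\,<\omega}$ fails.

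We have shown that the relations with exact bounds and with arbitrary finite bounds have the same consistency strength. We have not shown that they are equivalent.

\begin{question}
Does $\Qk\to(\Qk)^{<\omega}_{<\kappa,\,<\omega}$ imply $(*)$, or at least that $\kappa$ is Ramsey?
\end{question}

\end{document}
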